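\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem*{res}{Result}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{expl}{Example}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathrm D}
\def\d{\mathrm d}
\def\S{\mathbb S}
\def\i{\mathrm i}
\def\OQ{\mathcal O_Q}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{tr}

\begin{document}
\title[Sharp estimates for anisotropic thermo-elasticity]
{Anisotropic thermo-elasticity in 2D:\\ sharp $L^p$--$L^q$ estimates without non-degeneracy conditions}
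\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal $L^p$--$L^q$ decay exponent and the optimal Sobolev regularity for
two-dimensional anisotropic thermo-elasticity, for all $1<p<q<\infty$ and every positive analytic
elastic symbol. This removes both non-degeneracy assumptions from a theorem of Reissig and Wirth,
extends it beyond dual indices and to the endpoint regularity, and supplies matching lower bounds.
\end{abstract}

\maketitle

\section{The problem and the result}\label{sec:1}

Heat conduction damps an elastic wave only to the extent that the wave compresses the medium.
In an anisotropic plane medium purely transversal waves exist, as a rule, in finitely many
directions. Near these directions weak damping competes with dispersion. The aim of this paper is to
find the exact large-time behaviour that results.

We study the Cauchy problem
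\begin{subequations}\label{eq:sys}
\begin{gather}
 U_{tt}+A(\D)U+\gamma\nabla\theta=0,\qquad
 \theta_t-\kappa\Delta\theta+\gamma\nabla\cdot U_t=0,\\
 U(0,\cdot)=U_1,\qquad U_t(0,\cdot)=U_2,\qquad \theta(0,\cdot)=\theta_0
\end{gather}
\end{subequations}
on $\R^2$, with constants $\kappa>0$ and $\gamma\in\R\setminus\{0\}$. Solutions may be complex-valued.
Frequencies are written as $\xi=r\eta$ with $\eta=(\cos\phi,\sin\phi)^T$, and
$\eta^\perp=(-\sin\phi,\cos\phi)^T$. The elastic symbol is $A(\xi)=r^2A(\eta)$, and our only
assumptions are
\begin{description}
\item[(A1)] $A:\S^1\to\C^{2\times2}$ is real-analytic;
\item[(A2)] $A(\eta)=A(\eta)^*>0$ for every $\eta$.
\end{description}
We estimate the energy vector $V=(\sqrt{A(\D)}U,\D_tU,\theta)$, where $\D_t=-\i\partial_t$, and use the
norms $\|f\|_{p,s}=\|\langle\D\rangle^sf\|_p$. The medium enters through the entries of $A$ in
the moving frame $\eta,\eta^\perp$,
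\begin{equation}
 \alpha=\eta^TA(\eta)\eta,\qquad \beta=\eta^TA(\eta)\eta^\perp,\qquad
 \omega=\big((\eta^\perp)^TA(\eta)\eta^\perp\big)^{1/2},
\end{equation}
which are analytic functions of $\phi$.

\begin{df}
For $\bar\eta\in\S^1$ let $\ell\in\{0,1,\dots,\infty\}$ be the vanishing order of $\beta$ at
$\bar\eta$, let $k-2$ be the vanishing order of $\omega''+\omega$ there, and put $m=\min(k,2\ell)$.
The direction $\bar\eta$ is \emph{hyperbolic} if $\ell\ge1$ and \emph{parabolic} if $\ell=0$.
\end{df}

The number $k$ is the order of contact of the curve $\{r\omega=1\}$ with its tangent. It is finite,
because $\omega''+\omega$ has positive mean. Only finitely many pairs $(\ell,k)$ occur for a given medium.
The terms hyperbolic and parabolic agree with those of \cite{RW}, see Section~\ref{sec:2}.

Decay estimates for cubic and for rhombic media go back to Borkenstein \cite{Bor} and Doll \cite{Doll}.
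The most general result we know of is due to Reissig and Wirth \cite[Theorems 3.1, 3.5, 3.6]{RW}. They
impose two more conditions, which in our notation read
\begin{description}
\item[(A3)] $\omega^2\ne\alpha$ in all hyperbolic directions (that is, $A(\eta)$ never has a double eigenvalue);
\item[(A4)] $\omega^2\ne\alpha+\gamma^2$ in all hyperbolic directions.
\end{description}
For \emph{dual} indices $p,q$ and regularity $s>2(\frac1p-\frac1q)$ they obtain the upper bound
$(1+t)^{-\frac1m(\frac1p-\frac1q)}$ near a hyperbolic direction. (Their exponent is defined by spectral
data of $A$; we compare the definitions in Section~\ref{sec:4}.) Where (A3) or (A4) fails, they
discuss the eigenvalues of the symbol but prove no decay estimate. Wirth applied the theorem to concrete
media in \cite{W2}, under the same conditions. In \cite{W3} he treated higher dimensions, including certain
degenerate directions of cubic and hexagonal media.

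To state our result we put, for $1\le p<q\le\infty$,
\begin{equation}
 d=\frac1p-\frac1q,\qquad w=\max\Big(\frac1q-\frac12,\ \frac12-\frac1p\Big).
\end{equation}
Thus $w\ge-d/2$ with equality for dual indices, and $w\le0$ exactly if $p\le2\le q$.
With $x_+=\max(x,0)$ and $1/\infty=0$ we define, for hyperbolic $\bar\eta$,
\begin{equation}\label{eq:exps}
 s_0=2d+w_+,\qquad \sigma_0=d-\frac{w_+}2,\qquad
 \sigma_{\bar\eta}=\frac dm-\Big(\frac1m-\frac1{2\ell}\Big)(d+mw)_+,
\end{equation}
and finally
\begin{equation}
 \sigma_\star(p,q)=\min\big(\{\sigma_0\}\cup\{\sigma_{\bar\eta}:\bar\eta\text{ hyperbolic}\}\big).
\end{equation}
Theorems~\ref{thm:upper} and \ref{thm:lower} combine to the following statement.

\begin{res}
Assume (A1) and (A2), and let $1<p<q<\infty$. The estimate
\begin{equation}\label{eq:main}
 \|V(t,\cdot)\|_q\lesssim(1+t)^{-\sigma}\|V(0,\cdot)\|_{p,s},\qquad t\ge0,
\end{equation}
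holds for all solutions of \eqref{eq:sys} if and only if
\[
 s\ge s_0\qquad\text{and}\qquad \sigma\le\sigma_\star(p,q).
\]
For $(p,q)=(1,\infty)$ and $s>2$ it holds if and only if $\sigma\le\sigma_\star(1,\infty)$.
\end{res}

For dual indices $\sigma_{\bar\eta}=d/m$. So the rate of \cite{RW} is optimal, it holds at the
endpoint $s=2d$ when $p>1$, and, once it is expressed through $\beta$ and $\omega$, it needs neither (A3)
nor (A4). For other indices $\ell$ and $k$ can enter the exponent separately.

\begin{expl}
If $\beta$ has zeros and all are simple, then $\sigma_\star=\min(\frac d2,\,d-\frac{w_+}2)$.
Hence the rate $(1+t)^{-\frac12(\frac1p-\frac1q)}$ from the main result of \cite{RW} is valid precisely
for $w\le d$. This region contains all $p\le2\le q$.
\end{expl}

\begin{expl}
For \emph{rhombic} media, which include the cubic ones ($c_{11}=c_{22}$),
\[
 A(\eta)=\begin{pmatrix}c_{11}\eta_1^2+c_{66}\eta_2^2&(c_{12}+c_{66})\eta_1\eta_2\\
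 (c_{12}+c_{66})\eta_1\eta_2&c_{66}\eta_1^2+c_{22}\eta_2^2\end{pmatrix}.
\]
With $n_j=c_{jj}-c_{12}-2c_{66}$ one finds $\beta=\eta_1\eta_2(n_2\eta_2^2-n_1\eta_1^2)$ and
$\omega^2=c_{66}+(n_1+n_2)\eta_1^2\eta_2^2$. Up to an exchange of the axes, the following list covers all
positive rhombic media and all $\gamma\neq0$:
\[
\begin{array}{l|c|l}
 \text{medium}&(\ell,m)\text{ at }(1,0)^T&\sigma_\star(p,q)\\ \hline
 n_1n_2\ne0&(1,2)&\min(d/2,\ d-w_+/2)\\
 n_1=0,\ n_2\notin\{0,-c_{66}\}&(3,2)&d/6-2w/3\\
 n_1=0,\ n_2=-c_{66}&(3,4)&\min(d/4,\ d/6-w/3)\\
 n_1=n_2=0\ \text{(isotropic)}&(\infty,2)&-w
\end{array}
\]
For dual indices the first, second and fourth line all give $d/2$, in accordance with \cite{W2}.
For $q=2$ they give $d/2$, $d/6$ and $0$.
\end{expl}

Section~\ref{sec:2} analyses the symbol of the system. In contrast to \cite{RW} we do not diagonalise $A$.
We cut frequency space into boxes which are dyadic in radius and in angle. On each box a single number, the
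effective coupling, controls both the damping of the transversal wave and the deviation of its speed from
$\omega$. Whenever this deviation could spoil the curvature of the phase, the damping is therefore
strong enough to compensate. Section~\ref{sec:3} turns this into upper and lower bounds.

The harmonic analysis used there is classical. Dyadic proofs of dispersive estimates are due to Brenner
\cite{Bre}, and for the role of the contact order see Sugimoto \cite{Sug}. We also use the angular
decomposition of Seeger, Sogge and Stein \cite{SSS} and a summation argument of Bourgain \cite{Bou}.
The loss $w_+/2$ in $\sigma_0$ is the diffusion wave effect found by Hoff and Zumbrun \cite{HZ} for
compressible fluids. Recent $L^p$--$L^q$ estimates for scalar dissipative wave equations with radial
symbols can be found in \cite{DEL}.

\section{Spectral treatment of the thermo-elastic symbol}\label{sec:2}

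The Fourier transform of the energy vector solves $\D_t\hat V=B(\xi)\hat V$, where
\begin{equation}
 B=r(H+\i\kappa rE),\qquad
 H(\phi)=\begin{pmatrix}0&\sqrt{A(\eta)}&0\\ \sqrt{A(\eta)}&0&\i\gamma\eta\\0&-\i\gamma\eta^T&0\end{pmatrix},
 \qquad E=\diag(0,0,0,0,1).
\end{equation}
Since $H=H^*$ and $E\ge0$, we have $|e^{\i tB}|\le1$ for $t\ge0$. In this section $A$ stands for $A(\eta)$.

The eigenvectors of $r^{-1}B$ for an eigenvalue $\zeta$ are the non-zero columns
$X=(\sqrt Av,\zeta v,\theta)$, $v=v_1\eta+v_2\eta^\perp$, with
\begin{equation}\label{eq:ev1}
 (\zeta^2-A)v=\i\gamma\theta\eta,\qquad(\zeta-\i\kappa r)\theta=-\i\gamma\zeta v_1 .
\end{equation}
They satisfy
\begin{equation}\label{eq:im}
 |X|^2\Re\zeta=X^*HX,\qquad |X|^2\Im\zeta=\kappa r|\theta|^2 .
\end{equation}
If $\Re\zeta\ne0$ we can eliminate $\theta$ and get
\begin{equation}\label{eq:ev2}
 G(\zeta)v_1=\beta v_2,\qquad(\zeta^2-\omega^2)v_2=\bar\beta v_1,\qquad
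 G(\zeta):=\zeta^2-\alpha-\frac{\gamma^2\zeta}{\zeta-\i\kappa r}.
\end{equation}
Such a $\zeta$ is therefore an eigenvalue if and only if
\begin{equation}\label{eq:char}
 (\zeta^2-\omega^2)\,G(\zeta)=|\beta|^2 .
\end{equation}
By \eqref{eq:ev1} and \eqref{eq:im} a real eigenvalue exists exactly if $\eta^\perp$ is an eigenvector
of $A$, that is, if $\beta=0$. The existence of a real eigenvalue is the definition of a hyperbolic
direction in \cite{RW}.

\subsection{Boxes and the effective coupling}

Fix a direction $\bar\eta$, hyperbolic or not, with its numbers $\ell,k,m$. After a rotation it is
given by $\phi=0$. Let $\phi_0\in2^{\mathbb Z}$ be sufficiently small. A \emph{box} is a set
\[
 Q=\{\lambda/2\le r\le2\lambda,\ \mu/2\le\pm\phi\le2\mu\},\qquad\lambda>0,\quad0<\mu\le\phi_0,
\]
with one choice of the sign. To a box and a time $t\ge0$ we attach
\begin{equation}
 \epsilon=\min(\lambda,\lambda^{-1}),\qquad\rho=\lambda\epsilon=\min(\lambda^2,1),\qquad\tau=t\rho .
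\end{equation}
All constants, including those in $\lesssim$ and $\sim$, are independent of $Q$ and $t$. The letter $c$
denotes positive constants that may change from line to line. We write
\[
 f=\OQ(N)\qquad\text{if}\qquad|(\lambda\partial_r)^i(\mu\partial_\phi)^jf|\le C_{ij}N\text{ on }Q
 \text{ for all }i,j\ge0,
\]
and refer to these derivatives as \emph{scaled derivatives}. Such estimates can be multiplied. If
$f=\OQ(N)$ and $|f|\sim N>0$, then $1/f=\OQ(1/N)$. A given analytic function of $\phi$ with vanishing order
$j\in\{0,1,\dots,\infty\}$ at $0$ is $\OQ(\mu^j)$ and has modulus $\sim\mu^j$ on $Q$. Here $\mu^\infty=0$.

Let $j_0$ and $j_\infty$ be the vanishing orders of $\omega^2-\alpha-\gamma^2$ and of $\omega^2-\alpha$.
At least one of them is zero, because $\gamma\ne0$. From
\[
 G(\omega)=\overline{G(-\omega)}
 =\frac{\omega(\omega^2-\alpha-\gamma^2)-\i\kappa r(\omega^2-\alpha)}{\omega-\i\kappa r}
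\]
we read off that
\begin{equation}\label{eq:g}
 G(\pm\omega)=\OQ(g),\qquad|G(\pm\omega)|\sim g,\qquad\text{where}\quad
 g:=\frac{\mu^{j_0}+\lambda\mu^{j_\infty}}{1+\lambda}\in(0,1].
\end{equation}
Near a hyperbolic direction, (A3) and (A4) together say that $g\sim1$. We will not need this.

\begin{df}
The \emph{effective coupling} of $Q$ is $a=\mu^\ell/g$. The box is \emph{hyperbolic} if
$a\le\delta_0$, with $\delta_0$ from the next proposition, and \emph{parabolic} otherwise.
\end{df}

We always have $a\ge\mu^\ell$. In particular all boxes at a parabolic direction are parabolic.

\subsection{The hyperbolic eigenvalues}

The next statement is a version of \cite[Proposition 2.2]{RW} which is uniform in the frequency and
includes degenerate directions.

\begin{prop}\label{prop:hyp}
There are $\delta_0\in(0,1)$ and $z_0>0$ with the following property. On a box with $a\le\delta_0$ the
matrix $r^{-1}B$ has exactly one eigenvalue $\zeta_\pm$ in the disc $|\zeta\mp\omega|\le z_0g$. It is
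simple, its eigenprojection satisfies $P_\pm=\OQ(1)$, and
\begin{equation}\label{eq:hyp}
 \zeta_\pm\mp\omega=\OQ(a^2),\qquad r^2\partial_r\zeta_\pm=\OQ(\rho a^2),\qquad
 r\Im\zeta_\pm=\OQ(\rho a^2),\qquad r\Im\zeta_\pm\sim\rho a^2 .
\end{equation}
\end{prop}

\begin{proof}
Both signs are treated alike, and we take the upper one.

\medskip\noindent{\it Step 1. The eigenvalue.}
Put $\zeta=\omega+gz$ with $|z|\le\frac12\min\omega$. Then $|\zeta-\i\kappa r|\sim1+\lambda$, so that
\begin{equation}\label{eq:Gprime}
 G'(\zeta)=2\zeta+\frac{\i\gamma^2\kappa r}{(\zeta-\i\kappa r)^2}=\OQ(1)
\end{equation}
uniformly in $z$. Equation \eqref{eq:char} becomes
\begin{equation}\label{eq:zF}
 zF(z,\xi)=g^{-2}|\beta|^2,\qquad F(z,\xi)=(2\omega+gz)\,g^{-1}G(\omega+gz).
\end{equation}
The function $F$ is holomorphic in $z$. By \eqref{eq:g} and \eqref{eq:Gprime} it is $\OQ(1)$ uniformly in
$z$, and $|F(0,\xi)|\sim1$. Cauchy's estimates provide $z_0>0$, independent of $Q$, such that
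$|\partial_z(zF)-F(0,\xi)|\le\frac12|F(0,\xi)|$ for $|z|\le z_0$. On this disc $|F|\sim1$, the map
$z\mapsto zF$ is injective, and its image contains a disc about $0$ of fixed radius.

The right-hand side of \eqref{eq:zF} is $\OQ(a^2)$. Hence for small $\delta_0$ there is exactly one
solution $z(\xi)$ with $|z|\le z_0$, and implicit differentiation gives $z=\OQ(1)$. Then
$1/F(z(\xi),\xi)=\OQ(1)$, and \eqref{eq:zF} improves the bound to $z=\OQ(a^2)$. As $g\le1$, the first
estimate in \eqref{eq:hyp} follows for $\zeta=\zeta_+=\omega+gz$. We also obtain $1/G(\zeta)=\OQ(1/g)$ and
$|G(\zeta)|\sim g$.

\medskip\noindent{\it Step 2. The eigenvectors.}
Let $v_1=\beta/G(\zeta)$ and $\tilde v_1=\bar\beta/G(\zeta)$. Both are $\OQ(a)$ and of modulus $\sim a$. Put
\[
 v=v_1\eta+\eta^\perp,\qquad\tilde v=\tilde v_1\eta+\eta^\perp,\qquad
 \theta=\frac{-\i\gamma\zeta v_1}{\zeta-\i\kappa r},\qquad
 \tilde\theta=\frac{\i\gamma\zeta\tilde v_1}{\zeta-\i\kappa r}.
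\]
By \eqref{eq:char} the column $X=(\sqrt Av,\zeta v,\theta)$ is a right eigenvector and the row
$\tilde X=(\tilde v^T\sqrt A,\zeta\tilde v^T,\tilde\theta)$ is a left eigenvector. They are $\OQ(1)$, and
both $|X|^2$ and $\tilde XX$ equal $2\omega^2+\OQ(a)$. After decreasing $\delta_0$ these two quantities have
modulus $\sim1$. The eigenspace is one-dimensional by \eqref{eq:ev2}, and $\tilde XX\ne0$ excludes a Jordan
block. So $\zeta$ is simple and $P_+=X\tilde X/(\tilde XX)=\OQ(1)$.

Finally, $\theta$ and $\tilde\theta$ are $\OQ(a/(1+\lambda))$ and $|\theta|\sim a/(1+\lambda)$.
Differentiation of the eigenvalue equation and \eqref{eq:im} give
\[
 r^2\partial_r\zeta=\frac{\i\kappa r^2\tilde\theta\theta}{\tilde XX},\qquad
 r\Im\zeta=\frac{\kappa r^2|\theta|^2}{|X|^2}.
\]
The remaining estimates follow since $\lambda^2/(1+\lambda)^2\sim\rho$.
\end{proof}

All other eigenvalues are damped at the full rate.

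\begin{prop}\label{prop:gap}
There is $c>0$ such that $r\Im\zeta\ge c\rho$ for every eigenvalue $\zeta$ of $r^{-1}B$ on every box,
with the exception of $\zeta_\pm$ on hyperbolic boxes.
\end{prop}

\begin{proof}
Suppose that $r\Im\zeta\le\delta^2\rho$ with $\delta$ small, and take an eigenvector with $|X|=1$. The
constants below do not depend on $\delta$. By \eqref{eq:im} we have $|\zeta|\lesssim1$ and
$(1+r)|\theta|\lesssim\delta$, hence $|v|\sim1$. The first equation in \eqref{eq:ev1} shows that $\zeta^2$
is within $\mathcal O(\delta)$ of $\spec A$, so $|\Re\zeta|\gtrsim1$ and $|G(\zeta)|\lesssim1$. The second
one gives $|v_1|\lesssim\delta$. Thus $x=v_1/v_2=\mathcal O(\delta)$, and \eqref{eq:ev2} yields
\[
 \beta=xG(\zeta),\qquad|\zeta^2-\omega^2|=|x|^2|G(\zeta)| .
\]
So $\zeta$ is close to $\pm\omega$ for one choice of sign. By \eqref{eq:g} and the boundedness of $G'$ near
$\pm\omega$,
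\[
 |\zeta\mp\omega|\lesssim\delta^2|G(\zeta)|\lesssim\delta^2\big(g+|\zeta\mp\omega|\big).
\]
We conclude that $|\zeta\mp\omega|\lesssim\delta^2g$ and $|G(\zeta)|\lesssim g$, and then
$a\sim|\beta|/g\lesssim\delta$. If $\delta$ is small enough, the box is hyperbolic and $\zeta=\zeta_\pm$.
\end{proof}

\subsection{Groups of eigenvalues as $|\xi|\to0$ and $|\xi|\to\infty$}\label{sec:groups}

Eigenvalues may collide near degenerate directions, so we treat them in groups. This corresponds to the
$(2,2,1)$ block structure in \cite[Section 2]{RW}.

For small frequencies put $u=r$. The resolvent $R(\zeta)=(\zeta-r^{-1}B)^{-1}$ is analytic in $(\phi,u)$
near $(0,0)$ as long as $\zeta\notin\spec H(0)$. By \eqref{eq:ev1} with $r=0$, the matrix $H$ has the simple
eigenvalue $0$, and its other eigenvalues are the positive and negative square roots of those of
$A+\gamma^2\eta\eta^T$.

For large frequencies put $u=1/r$ and write
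$H=\left(\begin{smallmatrix}H_\infty&f\\f^*&0\end{smallmatrix}\right)$ with a $4\times4$ block $H_\infty$.
The eigenvalues of $H_\infty$ are the positive and negative square roots of those of $A$. With
$R_\infty=(\zeta-H_\infty)^{-1}$ we have
\[
 R(\zeta)=\begin{pmatrix}R_\infty&0\\0&0\end{pmatrix}
 +\frac{u}{u(\zeta-f^*R_\infty f)-\i\kappa}\begin{pmatrix}R_\infty f\\1\end{pmatrix}
 \begin{pmatrix}f^*R_\infty&1\end{pmatrix}.
\]
This is analytic in $(\phi,u)$ near $(0,0)$ as long as $\zeta\notin\spec H_\infty(0)$.

In either case we integrate over a small circle about an eigenvalue of $H(0)$, respectively
$H_\infty(0)$, and obtain a \emph{group}
\[
 \Pi=\frac1{2\pi\i}\oint R(\zeta)\,\d\zeta,\qquad Z=\frac1{2\pi\i}\oint\zeta R(\zeta)\,\d\zeta .
\]
These matrices are analytic near $(\phi,u)=(0,0)$ and self-adjoint for $u=0$. The projection $\Pi$ has rank
one or two, and $B\Pi=rZ$ for $u>0$. Write $Z=z\Pi+Y$ with a scalar $z$ and $\trace Y=0$. By the
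Cayley--Hamilton theorem on the range of $\Pi$ we have $Y^2=y\Pi$ with $y=\frac12\trace Y^2$. For rank one,
$Y=0$. The eigenvalues of the group are $z\pm\sqrt y$.

We mark values at $u=0$ by a superscript $\circ$. Let $j\le\infty$ be the vanishing order of $Y^\circ$ at
$\phi=0$. By self-adjointness $z^\circ$ is real and $y^\circ\sim\mu^{2j}$ on $Q$. Since $u=\OQ(\epsilon)$,
there is $\epsilon_0>0$ such that on all boxes with $\epsilon\le\epsilon_0$
\begin{equation}\label{eq:group}
 \Pi=\OQ(1),\qquad z-z^\circ=\OQ(\epsilon),\qquad Y=\OQ(\mu^j+\epsilon),\qquad
 y-y^\circ=\OQ\big(\epsilon(\mu^j+\epsilon)\big).
\end{equation}
For small frequencies the projections $\Pi$ add up to $I$. For large frequencies the rank-one projection
$\Pi_0=I-\sum\Pi=\OQ(1)$ remains. The corresponding eigenvalue of $B$ is
$\trace B-r\sum\trace Z=\i\kappa r^2+\OQ(\lambda)$. Hence, for $\epsilon_0$ small,
\begin{equation}\label{eq:heat}
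 e^{\i tB}\Pi_0=\OQ(e^{-ct\lambda^2}).
\end{equation}

\subsection{Representations of the propagator}

On a hyperbolic box put $M_\pm=e^{\i tr\zeta_\pm}P_\pm$, and on a parabolic box put $M_\pm=0$. In both cases
define $M_0$ by
\[
 e^{\i tB}=M_++M_-+M_0 .
\]

\begin{prop}\label{prop:rep}
The following statements hold uniformly in $Q$ and $t\ge0$.
\begin{enumerate}
\item On a hyperbolic box $M_\pm=e^{\i trh_\pm(\phi)}b_\pm$, where $h_\pm$ is real and
\[
 h_\pm\mp\omega=\OQ(a^2),\qquad b_\pm=\OQ(e^{-c\tau a^2}),\qquad|b_\pm|\ge e^{-C\tau a^2}.
\]
\item On every box $e^{\i tB}$ is a sum of at most five terms $e^{\i trh(\phi)}b$, where $h=\OQ(1)$ is real
and the scaled derivatives of $b$ of order $n\ge0$ are bounded by $C_n(1+\tau)^n$.
\item On every box $|M_0|\lesssim e^{-c\tau}$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) freeze the radius and put $h_\pm(\phi)=\Re\zeta_\pm|_{r=\lambda}$. By \eqref{eq:hyp} the function
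$tr(\zeta_\pm-h_\pm)$ is $\OQ(\tau a^2)$ and has imaginary part $\sim\tau a^2$. Together with $|P_\pm|\ge1$
this proves (1).

For (2) we use the following observation. If a matrix function satisfies $W=\OQ(\tau)$ and
$|e^{\i t'W}|\lesssim1$ for $0\le t'\le1$, then the scaled derivatives of $e^{\i W}$ of order $n$ are
$\lesssim(1+\tau)^n$. This follows by iterating
$\partial e^{\i W}=\i\int_0^1e^{\i t'W}(\partial W)e^{\i(1-t')W}\d t'$. We prove (2) and (3) together.

\medskip\noindent{\it Step 1. Medium frequencies, $\epsilon>\epsilon_0$.}
Here $\tau\sim t$, and (2) holds with $h=0$ and $W=tB$. Let $P=I-P_+-P_-$ on hyperbolic boxes and $P=I$
otherwise. The restriction of $B$ to the range of $P$ has bounded norm, and by Proposition~\ref{prop:gap}
its eigenvalues have imaginary part at least $c$. Its Schur triangular form gives
$|M_0|=|e^{\i tB}P|\lesssim(1+t)^4e^{-ct}$.

\medskip\noindent{\it Step 2. Statement (2) for $\epsilon\le\epsilon_0$.}
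By \eqref{eq:heat} it suffices to consider $e^{\i tB}\Pi$ for a single group. Let $C_0$ be a large constant.

If $\mu^j\le C_0\epsilon$, put $h=z^\circ$ and $W=tr(Z-h\Pi)$. Then $W=\OQ(t\lambda\epsilon)=\OQ(\tau)$ by
\eqref{eq:group}, and $e^{\i t'W}=e^{-\i t'trh}e^{\i t'tB}\Pi+I-\Pi$ is bounded. So
$e^{\i tB}\Pi=e^{\i trh}e^{\i W}\Pi$ has the required form.

If $\mu^j>C_0\epsilon$ and $C_0$ is large enough, then $|y-y^\circ|\le y^\circ/2$. For the principal root,
\eqref{eq:group} gives $\sqrt y-\sqrt{y^\circ}=\OQ(\epsilon)$ and shows that the eigenprojections
$\Pi_\pm=\frac12(\Pi\pm Y/\sqrt y)$ are $\OQ(1)$. We take $h=z^\circ\pm\sqrt{y^\circ}$ and
$b=e^{\i tr(z\pm\sqrt y-h)}\Pi_\pm$. The exponent is $\OQ(\tau)$ and the exponential has modulus at most
one, which proves (2).

\medskip\noindent{\it Step 3. Statement (3) for $\epsilon\le\epsilon_0$.}
Suppose first that $Q$ is hyperbolic and that the group contains $\zeta_+$ or $\zeta_-$. It cannot contain
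both, as the circles are small. Then $\Pi-P_\pm$ is zero or a bounded rank-one eigenprojection, and
Proposition~\ref{prop:gap} gives $|e^{\i tB}(\Pi-P_\pm)|\lesssim e^{-c\tau}$.

Otherwise Proposition~\ref{prop:gap} applies to all eigenvalues of the group. For $\mu^j>C_0\epsilon$ the
bounds on $\Pi_\pm$ give $|e^{\i tB}\Pi|\lesssim e^{-c\tau}$. For $\mu^j\le C_0\epsilon$ we use
\[
 e^{\i tB}\Pi=e^{\i trz}\Big(\cos(tr\sqrt y)\,\Pi+\i\,\frac{\sin(tr\sqrt y)}{tr\sqrt y}\,trY\Big).
\]
Here $|trY|\lesssim\tau$, and $|\cos x|$, $|x^{-1}\sin x|$ are at most $e^{|\Im x|}$. Hence
$|e^{\i tB}\Pi|\lesssim(1+\tau)e^{-c\tau}$.
\end{proof}

\section{Decay estimates and their optimality}\label{sec:3}

Throughout this section $1\le p<q\le\infty$, so that $d>0$ and $w<1/2$. We write $\|M\|_{p\to q}$ for the
norm of a Fourier multiplier $M(\D):L^p\to L^q$. By duality, applied to each matrix entry,
$\|M\|_{p\to q}\sim\|M\|_{q'\to p'}$. The numbers $d$ and $w$ do not change under this symmetry.

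\subsection{A model multiplier}

Every multiplier supported in a box $Q$ satisfies
\begin{equation}\label{eq:interp}
 \|M\|_{p\to q}\lesssim(\lambda^2\mu)^d\,\|M\|_{1\to1}^{2w_+}\,(\sup|M|)^{1-2w_+}.
\end{equation}
For $p\le2\le q$ this follows from the inequalities of Hausdorff--Young and H\"older, since
$|Q|\sim\lambda^2\mu$. For $q<2$ we interpolate between $(1,1)$, with weight $2w$, and a pair $(p_1,2)$ with
$p_1\le2$. The case $p>2$ is dual to this one.

We also need van der Corput's lemma \cite[p.~334]{St2}: let $\Phi$ be real on an interval and
$|\Phi^{(n)}|\ge N$, where either $n=2$, or $n=1$ and $\Phi'$ is monotone. Then
$|\int e^{\i\Phi}b|\le CN^{-1/n}(\|b\|_\infty+\|b'\|_1)$.

\begin{lem}\label{lem:model}
Let $M=e^{\i trh(\phi)}b$, where $h$ is real with $h''+h=\OQ(\vartheta\mu^{-2})$ for some $\vartheta\ge0$.
Let $b$ be smooth and supported in $Q$, with scaled derivatives $\lesssim1$ up to order four. Put
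$N=t\lambda\vartheta$.
\begin{enumerate}
\item We have $\|M\|_{1\to1}\lesssim(1+N)^{1/2}$ and $\|M\|_{p\to q}\lesssim(\lambda^2\mu)^d(1+N)^{w_+}$.
\item If $|h''+h|\gtrsim\vartheta\mu^{-2}$ on $Q$, or if $N\lesssim1$, then
$\|M\|_{p\to q}\lesssim(\lambda^2\mu)^d(1+N)^{w}$.
\item If in the situation of (2) also $\|b\|_2^2\gtrsim\lambda^2\mu$, then
$\|M\|_{p\to q}\sim(\lambda^2\mu)^d(1+N)^{w}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $f''+f=0$, then $rf(\phi)$ is linear in $\xi$, and subtracting $f$ from $h$ only translates the kernel.
So we may assume $h=h'=0$ at one angle in $Q$. Variation of constants then gives $h=\OQ(\vartheta)$.

The substitution $\xi=(\lambda\tilde\xi_1,\lambda\mu\tilde\xi_2)$ accounts for the factor $(\lambda^2\mu)^d$.
It maps $Q$ into a fixed bounded set with $\tilde\xi_1\sim1$, and $r/\lambda$, $\phi/\mu$ have uniformly
bounded derivatives with respect to $\tilde\xi$. The phase becomes
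$\Phi=\tilde\xi_1\Psi(\tilde\xi_2/\tilde\xi_1)$ with $|\Psi^{(n)}|\le C_nN$. Let $K$ be the kernel of the
rescaled multiplier.

(1) Following \cite{SSS}, split the range of $\tilde\xi_2/\tilde\xi_1$ by a smooth partition of unity into
$\mathcal O(1/\delta)$ intervals of length about $\delta=(1+N)^{-1/2}$. On an interval containing the point
$\varsigma$ substitute $\tilde\xi_2=\varsigma\tilde\xi_1+\delta\xi_2'$. This does not change the $L^1$ norm
of the kernel. By Taylor's formula, $\Phi-\Psi(\varsigma)\tilde\xi_1-\delta\Psi'(\varsigma)\xi_2'$ has
bounded derivatives in $(\tilde\xi_1,\xi_2')$. Up to a linear phase each piece is thus bounded in $C^4$ and
has bounded support, so its kernel is bounded in $L^1$. Hence $\|K\|_1\lesssim(1+N)^{1/2}$. Now apply
\eqref{eq:interp}.

(2) We claim that $\|K\|_\infty\lesssim(1+N)^{-1/2}$. This is clear for $N\lesssim1$. Otherwise
\begin{equation}\label{eq:hess}
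 \partial_{\xi_2}(rh)=h\sin\phi+h'\cos\phi,\qquad\partial_{\xi_2}^2(rh)=r^{-1}(h''+h)\cos^2\phi
\end{equation}
gives $|\partial_{\tilde\xi_2}^2\Phi|\gtrsim N$. Vertical lines meet $Q$ in intervals, so van der Corput's
lemma in $\tilde\xi_2$ proves the claim. For $w<0$ we interpolate between $(1,\infty)$, with weight $-2w$,
and \eqref{eq:interp} for a pair $(p_1,2)$ or $(2,q_1)$. For $w\ge0$ we use (1).

(3) The bounds in $L^1$ and $L^\infty$ give $\|K\|_{q'}\lesssim(1+N)^{1/2-1/q}$. Since
$1\lesssim\|K\|_2^2\le\|K\|_q\|K\|_{q'}$, we get $\|K\|_q\gtrsim(1+N)^{1/q-1/2}$. In the same way
$\|K\|_{p'}\gtrsim(1+N)^{1/2-1/p}$. Apply the rescaled multiplier to a fixed Schwartz function whose Fourier
transform equals one on its support. This shows that its norm is $\gtrsim\|K\|_q$, and by duality it is also
$\gtrsim\|K\|_{p'}$.
\end{proof}

\subsection{Estimates on a single box}

On a hyperbolic box Proposition~\ref{prop:rep}(1) gives
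\[
 h_\pm''+h_\pm=\pm(\omega''+\omega)+\OQ(a^2\mu^{-2}).
\]
So Lemma~\ref{lem:model} applies to the phases $h_\pm$ with $\vartheta=\mu^k+a^2$. We call a hyperbolic box
\emph{curved} if $a^2\le\delta_1\mu^k$, where $\delta_1>0$ is a small constant. On curved boxes
$|h_\pm''+h_\pm|\sim\mu^{k-2}\sim\vartheta\mu^{-2}$.

Put $\Lambda=1+\min(\tau,1)/\epsilon$. Since $t\lambda=\tau/\epsilon$, we have
\begin{equation}\label{eq:Lambda}
 1+\tau x\le1+t\lambda x\lesssim\Lambda(1+\tau x),\qquad0\le x\le2 .
\end{equation}

\begin{prop}\label{prop:box}
For every box and every smooth scalar function $\chi_Q=\OQ(1)$ supported in $Q$,
\begin{equation}\label{eq:box}
 \|e^{\i tB}\chi_Q\|_{p\to q}\lesssim(\lambda^2\mu)^d\,\Lambda^{w_+}\,(1+\tau\mu^k)^w\,e^{-c\tau\mu^{2\ell}} .
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1. The terms $M_\pm$.} Let $Q$ be hyperbolic. Because $a\ge\mu^\ell$, it suffices to bound
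$J=(\lambda^2\mu)^{-d}\|M_\pm\chi_Q\|_{p\to q}$ by a multiple of $\Lambda^{w_+}(1+\tau\mu^k)^we^{-c\tau a^2}$.
For $w\ge0$, Lemma~\ref{lem:model}(1) and \eqref{eq:Lambda} give
\[
 J\lesssim\Lambda^w(1+\tau\mu^k)^w(1+\tau a^2)^we^{-c\tau a^2},
\]
and the third factor is absorbed by the exponential. For $w<0$ and curved $Q$, Lemma~\ref{lem:model}(2) gives
$J\lesssim(1+t\lambda\mu^k)^we^{-c\tau a^2}$, and $t\lambda\ge\tau$. If $w<0$ and $Q$ is not curved, then
$a^2>\delta_1\mu^k$, and Lemma~\ref{lem:model}(1) gives
\[
 J\lesssim e^{-c\tau a^2}\lesssim(1+\tau\mu^k)^we^{-c\tau a^2/2}.
\]

\noindent{\it Step 2. The term $M_0$.} Apply Lemma~\ref{lem:model}(1) with $\vartheta=1$ to the terms in
Proposition~\ref{prop:rep}(1) and (2). As $M_0=e^{\i tB}-M_+-M_-$, this yields
\[
 \|M_0\chi_Q\|_{1\to1}\lesssim(1+t\lambda)^{1/2}(1+\tau)^4\lesssim\Lambda^{1/2}(1+\tau)^5 .
\]
We insert this and Proposition~\ref{prop:rep}(3) into \eqref{eq:interp}. Since $2w_+<1$, we obtain
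$\|M_0\chi_Q\|_{p\to q}\lesssim(\lambda^2\mu)^d\Lambda^{w_+}e^{-c\tau}$, which is bounded by the right-hand
side of \eqref{eq:box}.
\end{proof}

\subsection{Upper bounds}

\begin{thm}\label{thm:upper}
Assume (A1) and (A2). Let either $1<p<q<\infty$ and $s\ge s_0$, or $(p,q)=(1,\infty)$ and $s>2$. Then
\[
 \|e^{\i tB(\D)}V_0\|_q\lesssim(1+t)^{-\sigma_\star(p,q)}\|V_0\|_{p,s},\qquad t\ge0 .
\]
\end{thm}

\begin{proof}
By compactness of $\S^1$ it suffices to estimate $T=e^{\i tB}\psi(\phi)\langle\xi\rangle^{-s}$, where $\psi$
is smooth and supported in the arc $|\phi|<\phi_0$ about some direction $\bar\eta$. If $\bar\eta$ is
parabolic we set $\sigma_{\bar\eta}=2$, which exceeds $\sigma_0$. With $\bar t=\max(t,1)$ we have to show
\begin{equation}\label{eq:goal}
 \|T\|_{p\to q}\lesssim\bar t^{\,-\min(\sigma_0,\sigma_{\bar\eta})}.
\end{equation}
Choose $\chi\in C_0^\infty((\frac12,2))$ with $\sum_{n\in\mathbb Z}\chi(2^nx)=1$ for $x>0$. For boxes with
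$\lambda,\mu\in2^{\mathbb Z}$ put $T_Q=T\chi(r/\lambda)\chi(\pm\phi/\mu)$. Then $T=\sum_QT_Q$ almost
everywhere. Let $T_\lambda$ be the sum of all $T_Q$ with given $\lambda$.

\medskip\noindent{\it Step 1. The angular sum.} We claim that
\begin{equation}\label{eq:musum}
 \sum_\mu\mu^d(1+\tau\mu^k)^we^{-c\tau\mu^{2\ell}}\lesssim(1+\tau)^{-\sigma_{\bar\eta}},
\end{equation}
except in the \emph{critical case} $k<2\ell$, $d+kw=0$, and that each single term obeys this bound in all
cases. We may assume $\tau\ge1$. If $k\ge2\ell$, the terms are $\lesssim\mu^de^{-c\tau\mu^{2\ell}/2}$. Their
sum is $\lesssim\tau^{-d/(2\ell)}$ for $\ell\ge1$ and exponentially small for $\ell=0$.

Now let $k<2\ell$, so that $m=k$. The terms with $\mu\le\tau^{-1/k}$ add up to $\mathcal O(\tau^{-d/k})$. The
others are comparable to $\tau^w\mu^{d+kw}e^{-c\tau\mu^{2\ell}}$. For $d+kw<0$ their sum is
$\lesssim\tau^{-d/k}$, and for $d+kw=0$ each of them is. For $d+kw>0$ their sum is
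$\lesssim\tau^{w-(d+kw)/(2\ell)}=\tau^{-\sigma_{\bar\eta}}$. Since $\sigma_{\bar\eta}\le d/k$, the claim
follows.

Put $n_\lambda=\langle\lambda\rangle^{-s}\lambda^{2d}\Lambda^{w_+}(1+\tau)^{-\sigma_{\bar\eta}}$. For every
real $s$, Proposition~\ref{prop:box} now gives
\begin{equation}\label{eq:pieces}
 \|T_Q\|_{p\to q}\lesssim n_\lambda\quad\text{always},\qquad
 \|T_\lambda\|_{p\to q}\lesssim n_\lambda\quad\text{outside the critical case}.
\end{equation}
From the definitions of $\Lambda$ and $\tau$ we get
\begin{equation}\label{eq:ranges}
 n_\lambda\lesssim\begin{cases}
 \lambda^{s_0-s}\,\bar t^{\,-\sigma_{\bar\eta}},&\lambda\ge1,\\
 \lambda^{2(\sigma_0-\sigma_{\bar\eta})}\,\bar t^{\,-\sigma_{\bar\eta}},&\bar t^{\,-1/2}\le\lambda<1,\\
 (\bar t\lambda^2)^d\,\bar t^{\,-\sigma_0},&\lambda<\bar t^{\,-1/2}.
 \end{cases}
\end{equation}
So for $s\ge s_0$ the supremum of the $n_\lambda$ is bounded by the right-hand side of \eqref{eq:goal}. The
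same is true of their sum over the first range if $s>s_0$, over the second range if
$\sigma_0\ne\sigma_{\bar\eta}$, and always over the third range.

\medskip\noindent{\it Step 2. The case $1<p\le2\le q<\infty$.}
Let $\Delta_R$ be the Fourier projections to the dyadic rectangles $R$, that is, to the products of two
intervals $\pm[2^n,2^{n+1}]$. The Littlewood--Paley theorem \cite[Chapter IV, Theorem 5]{St1} states that
$\|f\|_p\sim\|(\sum_R|\Delta_Rf|^2)^{1/2}\|_p$ for $1<p<\infty$. On boxes $r\sim\xi_1$ and
$|\phi|\sim|\xi_2|/\xi_1$, so each $R$ meets a bounded number of dyadic boxes. Using Minkowski's inequality
twice we get
\[
 \|T(\D)f\|_q\lesssim\Big(\sum_R\|T(\D)\Delta_Rf\|_q^2\Big)^{1/2}
 \lesssim\sup_Q\|T_Q\|_{p\to q}\Big(\sum_R\|\Delta_Rf\|_p^2\Big)^{1/2}
 \lesssim\sup_\lambda n_\lambda\,\|f\|_p .
\]

\noindent{\it Step 3. The case $1<p<q<\infty$, $w>0$.}
By duality we may assume that $x=(1/p,1/q)$ lies in the open triangle
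$\mathcal T=\{1/2<1/q<1/p<1\}$. On $\mathcal T$ the critical case does not occur, and $s_0$, $\sigma_0$,
$\sigma_{\bar\eta}$ are affine functions of $x$. By Step~1 it remains to sum the $T_\lambda$ over the first
range in \eqref{eq:ranges} if $s=s_0$, and over the second if $\sigma_0=\sigma_{\bar\eta}$. We keep $s$
fixed and let $x$ vary. In either range
\[
 \|T_\lambda\|_{p\to q}\le C_x\,\bar t^{\,-\sigma_{\bar\eta}(x)}\lambda^{L(x)},\qquad x\in\mathcal T,
\]
where
\[
 L=s_0-s=\frac2p-\frac1q-\frac12-s\qquad\text{or}\qquad
 L=2(\sigma_0-\sigma_{\bar\eta})=\Big(2-\frac1\ell\Big)d+\Big(1-\frac m\ell\Big)w,
\]
respectively, and the given point lies on the line $L=0$. This line is not parallel to an axis. For the
first $L$ this is evident. The second $L$ is non-constant and vanishes at $(\frac12,\frac12)$, so its zero
line joins this vertex to a point of $\mathcal T$.

We use Bourgain's argument \cite{Bou}. Given any $x\in\mathcal T$ with $L(x)=0$, choose
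$x_\pm=(1/p_\pm,1/q_\pm)\in\mathcal T$ with midpoint $x$ and $L(x_\pm)=\pm\delta$, $\delta>0$. Let
$|f_1|\le1_{\Omega_1}$ and $|f_2|\le1_{\Omega_2}$ for sets of finite measure. Using $x_+$ for
$\lambda\le\lambda_0$ and $x_-$ for $\lambda>\lambda_0$ we obtain
\[
 \sum_\lambda|\langle T_\lambda(\D)f_1,f_2\rangle|\lesssim
 \sum_\pm\bar t^{\,-\sigma_{\bar\eta}(x_\pm)}\lambda_0^{\pm\delta}|\Omega_1|^{1/p_\pm}|\Omega_2|^{1-1/q_\pm}.
\]
Choose $\lambda_0>0$ so that the two terms on the right agree. Each then equals their geometric mean
$\bar t^{\,-\sigma_{\bar\eta}(x)}|\Omega_1|^{1/p}|\Omega_2|^{1-1/q}$. Thus $\sum_\lambda T_\lambda(\D)$ maps the
Lorentz space $L^{p,1}$ to $L^{q,\infty}$ with norm $\lesssim\bar t^{\,-\sigma_{\bar\eta}(x)}$, at every point
of the line in $\mathcal T$.

Take two such points, one on each side of the given one. They have different $p$ and different $q$. Real
interpolation \cite[Theorems 3.1.2 and 5.3.1]{BL} therefore gives boundedness $L^p\to L^{q,p}\subset L^q$ at the
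given point, with the weighted geometric mean of the two norms as a bound. As $\sigma_{\bar\eta}$ is affine,
this bound is $\lesssim\bar t^{\,-\sigma_{\bar\eta}}$.

\medskip\noindent{\it Step 4. The case $(p,q)=(1,\infty)$, $s>2$.}
Now $s_0=2$, $\sigma_0=1\ne\sigma_{\bar\eta}$ and $d+kw=1-k/2$. Step~1 proves \eqref{eq:goal} unless
$k=2<2\ell$. In this case it suffices to recover the second estimate in \eqref{eq:pieces}, that is, to bound
the kernel of $\langle\lambda\rangle^sT_\lambda$ by a multiple of $\lambda^2(1+\tau)^{-1/2}$.

The term $M_0$ on any box, and $M_\pm$ on a box which is not curved, contribute
$\mathcal O(\lambda^2\mu e^{-c\tau\mu^2})$. On a curved box consider the contribution of $M_\pm$ at a point
$(x_1,x_2)\in\R^2$. We have $\partial_\phi(\omega\sin\phi+\omega'\cos\phi)=(\omega''+\omega)\cos\phi$, which does
not vanish at $\phi=0$, and $h_\pm\mp\omega=\OQ(\delta_1\mu^2)$. For small $\delta_1$, \eqref{eq:hess} thus
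gives
\[
 |\partial_{\xi_2}(rh_\pm)\mp\omega'(0)|\sim\mu .
\]
The $\xi_2$-derivative $x_2+t\partial_{\xi_2}(rh_\pm)$ of the full phase is monotone in $\xi_2$. It has modulus
$\gtrsim t\mu$ unless $t\mu\sim|x_2\pm t\omega'(0)|$, and for $t>0$ this exception concerns a bounded number
of dyadic $\mu$. By van der Corput's lemma and $t\lambda\ge\tau$, an exceptional box contributes
$\mathcal O(\lambda^2\mu(1+\tau\mu^2)^{-1/2})$, and any other curved box contributes
$\mathcal O(\lambda^2\mu(1+\tau\mu^2)^{-1})$. The proof is completed by
\[
 \sup_\mu\mu(1+\tau\mu^2)^{-1/2}+\sum_\mu\mu(1+\tau\mu^2)^{-1}\lesssim(1+\tau)^{-1/2}.\qedhere
\]
\end{proof}

The operator $\sqrt{A(\D)}\langle\D\rangle^{-1}$ is bounded on $L^p$, $1<p<\infty$, by the Mikhlin multiplier
theorem. In terms of the Cauchy data the theorem therefore reads as follows.

\begin{cor}
Assume (A1) and (A2), and let $1<p<q<\infty$. Then the solution of \eqref{eq:sys} obeys
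\begin{multline*}
 \|U_t(t,\cdot)\|_q+\|\sqrt{A(\D)}U(t,\cdot)\|_q+\|\theta(t,\cdot)\|_q\\
 \lesssim(1+t)^{-\sigma_\star(p,q)}\big(\|U_1\|_{p,s_0+1}+\|U_2\|_{p,s_0}+\|\theta_0\|_{p,s_0}\big).
\end{multline*}
\end{cor}

\subsection{Lower bounds}

\begin{thm}\label{thm:lower}
Assume (A1) and (A2). Let $1\le p<q\le\infty$ and $s\in\R$, and put
$\mathcal N(t)=\|e^{\i tB}\langle\xi\rangle^{-s}\|_{p\to q}\in(0,\infty]$. Then
$\mathcal N(t)\gtrsim t^{-\sigma_\star(p,q)}$ for all large $t$. If $\mathcal N(0)$ and $\mathcal N(1)$ are
finite, then $s\ge s_0$.
\end{thm}

\begin{proof}
For any box, dyadic or not, let $\chi_Q=\chi(r/\lambda)\chi(\pm\phi/\mu)$. If $P=\OQ(1)$, then the kernel of
$\langle\xi\rangle^sP\chi_Q$ has $L^1$ norm $\lesssim\langle\lambda\rangle^s$, by Lemma~\ref{lem:model}(1) with
$N=0$. Therefore
\begin{equation}\label{eq:test}
 \mathcal N(t)\gtrsim\langle\lambda\rangle^{-s}\|e^{\i tB}P\chi_Q\|_{p\to q}.
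\end{equation}
We evaluate the right-hand side by Lemma~\ref{lem:model}(3) for suitable $Q$ and $P$.

\medskip\noindent{\it Step 1. Hyperbolic directions.}
Let $\bar\eta$ be hyperbolic and $\lambda=1$. Then $\tau=t$, $g\ge1/2$ and $a\le2\mu^\ell$. In both of the
following choices $Q$ is hyperbolic for large $t$ and $ta^2\lesssim1$. We can thus take $P=P_+$, and
$|b_+|\gtrsim1$ by Proposition~\ref{prop:rep}(1).

For $\mu=t^{-1/m}$ we have $N=t(\mu^k+a^2)\lesssim1$, so $\mathcal N(t)\gtrsim t^{-d/m}$. If $m=k<2\ell$, we
also take $\mu=\phi_0t^{-1/(2\ell)}$. This box is curved for large $t$ (for $\ell=\infty$ because $a=0$), and
\[
 \mathcal N(t)\gtrsim\mu^d(t\mu^k)^w\sim t^{\,w-\frac{d+kw}{2\ell}}
 =t^{-\frac dm+(\frac1m-\frac1{2\ell})(d+mw)} .
\]
Together these bounds give $\mathcal N(t)\gtrsim t^{-\sigma_{\bar\eta}}$.

\medskip\noindent{\it Step 2. A mode with curvature at small and at large frequencies.}
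For a group of rank one, \eqref{eq:group} shows that
\begin{equation}\label{eq:mode}
 e^{\i tB}P=e^{\i trh(\phi)}b,\qquad b=\OQ(1),\quad|b|\gtrsim1\qquad\text{if }\epsilon\le\epsilon_0,\ \tau\le1,
\end{equation}
with $P=\Pi$ and the analytic function $h=z^\circ$. We claim that in each of the two frequency regimes there
is a mode \eqref{eq:mode} with $h''+h\not\equiv0$. Let $\tilde A=A+\gamma^2\eta\eta^T$ for small frequencies and
$\tilde A=A$ for large ones.

If $\tilde A(\eta)$ is a multiple of $I$ for all $\eta$, then $\beta\equiv0$, and we take $P=P_+$ and
$h=\omega$. Otherwise choose $\bar\eta$ such that $\tilde A(\bar\eta)$ has simple eigenvalues, and a group with
$h>0$. It has rank one, and $h^2\in\spec\tilde A$. If $h''+h\equiv0$, then $h=n\cdot\eta$ for some $n\in\R^2$.
So $\det((n\cdot\eta)^2I-\tilde A(\eta))$ vanishes on an arc, and by (A1) on all of $\S^1$. For $\eta\perp n$
this contradicts $\tilde A>0$. The claim follows. We fix $\mu$ so small that $h''+h$ has no zero on $Q$.

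\medskip\noindent{\it Step 3. Conclusion.}
Let $\lambda=t^{-1/2}$ with $t$ large, so that $\tau=1$. The group of the eigenvalue $0$ of $H$ has $h=0$ and
$N=0$, and it gives $\mathcal N(t)\gtrsim t^{-d}$. The mode from Step~2 has $N\sim t^{1/2}$ and gives
$\mathcal N(t)\gtrsim t^{-d+w/2}$. Hence $\mathcal N(t)\gtrsim t^{-\sigma_0}$, and with Step~1 the first
assertion is proved.

Finally let $\lambda\to\infty$. The mode from Step~2 gives $\mathcal N(0)\gtrsim\lambda^{2d-s}$ and
$\mathcal N(1)\gtrsim\lambda^{2d+w-s}$. If both norms are finite, then $s\ge2d+w_+$.
\end{proof}

\noindent{\bf Remark.} The data behind \eqref{eq:test} have Fourier transforms in
$C_0^\infty(\R^2\setminus\{0\})$. They are therefore energy vectors of Schwartz data $U_1,U_2,\theta_0$, and
the lower bounds apply to the original problem \eqref{eq:sys}.

\section{Concluding remarks}\label{sec:4}

\noindent{\bf 1.} The exponent in \cite{RW} is built from the eigenvalues $\varkappa_1,\varkappa_2$ of
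$A(\eta)$ and the coupling functions $a_1,a_2$, which are the co-ordinates of $\eta$ in an orthonormal
eigenbasis. These are related to our quantities by
\[
 |\beta|=|a_1a_2|\,|\varkappa_1-\varkappa_2|,\qquad(\varkappa_j-\omega^2)(\varkappa_j-\alpha)=|\beta|^2 .
\]
Assume (A3), and let $a_j$ vanish at $\bar\eta$. The first identity shows that its vanishing order is $\ell$.
The second gives $\sqrt{\varkappa_j}-\omega=\mathcal O(\phi^{2\ell})$. Hence $m=\min(2\ell,\bar\gamma)$, where
$\bar\gamma$ is the contact order of the $j$-th Fresnel curve, and this is the number used in \cite{RW}. If
(A3) fails, the vanishing order of $\varkappa_1-\varkappa_2$ contributes to $\ell$, even when neither coupling
function vanishes.

\medskip\noindent{\bf 2.} The exponent $\sigma_\star$ depends neither on $\kappa$ nor on $\gamma$. So the
values of $\gamma$ excluded by (A4) have no effect on the decay rate.

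\medskip\noindent{\bf 3.} Let $A(\D)$ be a differential operator. Then
$|\xi|^2(r^2\omega^2-1)=(\xi^\perp)^TA(\xi)\xi^\perp-|\xi|^2$ restricts to a polynomial of degree four on every
line, and so $k\le4$. The $L^1$--$L^\infty$ rate produced by a hyperbolic direction is thus exactly
$t^{-1/2}$, $t^{-1/3}$ or $t^{-1/4}$. Under (A3) and (A4) these upper bounds were derived in \cite{W2} by
such a degree count for the Fresnel curve. Degenerate media add no further rates.

\medskip\noindent{\bf 4.} On the edges $p=1$ and $q=\infty$ Theorem~\ref{thm:lower} still applies. For
$s>s_0$, Step~1 in the proof of Theorem~\ref{thm:upper} gives the matching upper bound, unless some
hyperbolic direction is in the critical case or has $\sigma_{\bar\eta}=\sigma_0$. This leaves finitely many
pairs on the edges, of which we have settled only $(1,\infty)$. We have not treated the endpoint $s=s_0$ on the
edges, nor the diagonal $p=q$.

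\end{document}
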